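\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Block-exoticity of the Parker--Semeraro systems]{A short proof of block-exoticity for the Parker--Semeraro fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serwene showed that, for odd $p$, an exotic fusion system $\F$ on a Sylow $p$-subgroup of $G_2(p)$ with $\mathcal O_p(\F)=1$ cannot come from a block. We give a short proof. It uses the two Fong reductions, the fact that a defect group is a Sylow subgroup of the centraliser of a $p'$-element, and an elementary argument on the natural module of a classical group.
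\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. All groups are finite and all fusion systems are saturated. A fusion system on a $p$-group $P$ is \emph{realisable} if it is isomorphic to $\F_P(G)$ for a group $G$ with Sylow $p$-subgroup $P$. It is \emph{block-realisable} if it is isomorphic to the fusion system of a block of some group algebra $kG$. The systems which fail these conditions are called \emph{exotic} and \emph{block-exotic} respectively. Principal blocks show that realisable systems are block-realisable, and the converse is expected to hold, see \cite[Part IV, 7.1]{AKO}.

\begin{conj}\label{conj}
Every exotic fusion system is block-exotic.
\end{conj}

This was confirmed for the Solomon systems by Kessar \cite{Ke} and Craven \cite[Theorem 9.34]{Cr}, and for the Ruiz--Viruel systems by Kessar and Stancu \cite{KS}. Our subject is the next case to be settled.

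\begin{theorem}[Serwene {\cite[Theorem 1.2]{Se}}]\label{main}
Let $p$ be odd and let $\F$ be a fusion system on a Sylow $p$-subgroup of $G_2(p)$ with $\mathcal O_p(\F)=1$. If $\F$ is exotic, then $\F$ is block-exotic.
\end{theorem}

Parker and Semeraro \cite{PS} classified these systems and found $27$ exotic ones, all at $p=7$. The proof in \cite{Se} first reduces to quasisimple groups, by means of generalised Brauer categories and results on source algebras. For groups of Lie type in non-defining characteristic it then descends, through a Levi subgroup, to a block of a linear or unitary group, whose defect groups are known. The later papers \cite{Se2,Se3,LL} apply the same method to other families, and we know of no other proof of Theorem \ref{main}.

The proof given here needs none of these tools. Like \cite{Se}, it uses the classification of finite simple groups, and it quotes \cite{PS} for the absence of exotic systems when $p=3,5$. For the remaining primes we prove the following directly, without the list of systems in \cite{PS}. We write $M$ for the Monster.

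\begin{theorem}\label{seven}
Let $p\geq7$, let $S\in\Syl_p(G_2(p))$, and let $\F$ be a block-realisable fusion system on $S$ with $\mathcal O_p(\F)=1$. Then $\F\cong\F_S(G_2(p))$, or $p=7$ and $\F\cong\F_S(M)$.
\end{theorem}

Of a defect group we retain only the following two properties.

\begin{defi}
A $p$-subgroup $D$ of a group $X$ is a \emph{class defect group} of $X$ if $D\in\Syl_p(C_X(x))$ for some $p'$-element $x\in X$. It is \emph{radical} in $X$ if $D=O_p(N_X(D))$.
\end{defi}

Call a block an \emph{$\F$-block} if its fusion system is isomorphic to $\F$. The first step turns the problem into one about subgroups of simple groups.

\begin{theorem}\label{reduction}
Let $P$ be a $p$-group with $|Z(P)|=p$ and with no abelian subgroup of order $p^4$. Let $\F$ be a block-realisable fusion system on $P$ with $\mathcal O_p(\F)=1$. Then there is a group $G$, having an $\F$-block with defect group $P$, such that:
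\begin{enumerate}
\item[(a)] $Z(G)$ is a $p'$-group, and $K\leq G/Z(G)\leq\Aut(K)$ for a non-abelian simple group $K$;
\item[(b)] if $P$ is identified with its image in $G/Z(G)$, then $P\cap K$ is a non-abelian radical class defect group of $K$.
\end{enumerate}
\end{theorem}

The second step replaces the block theory of the alternating and classical groups and of their covers.

\begin{theorem}\label{rank}
Let $p$ be odd, and let $K$ be a simple group which is alternating, or classical in characteristic different from $p$. Then every non-abelian class defect group of $K$ has an elementary abelian subgroup of order $p^{p-2}$.
\end{theorem}

For $p\geq7$ the group $S$ has no abelian subgroup of order $p^4$, so these simple groups cannot occur. The others are handled by comparing orders.

Several ideas are borrowed. Combining Fong reductions with the classification is the strategy of \cite{Ke,KS,Se}, and Theorem \ref{reduction} is a variant of \cite[Theorem 1.4]{Se}. Theorem \ref{rank} is a weak form of the wreath product structure found by Weir \cite{We} for Sylow subgroups and by Fong and Srinivasan \cite{FS} for defect groups. Its proof decomposes the natural module, as is usual in the study of radical subgroups \cite{AF}. Our treatment of the remaining simple groups follows that of Sylow subgroups in \cite[Theorem 2.11]{PS}. That non-trivial defect groups are Sylow subgroups in defining characteristic goes back to \cite{Hu}; see also \cite[Lemma 5.1]{Ke}.

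Section 2 lists the results we quote. Theorem \ref{reduction} is proved in Section 3, and Theorems \ref{rank}, \ref{seven} and \ref{main} are proved in Section 4.

\section{Background and quoted results}

Our terminology is that of \cite{AKO}. A subgroup $Q\leq P$ is \emph{strongly closed} in a fusion system $\F$ on $P$ if no morphism of $\F$ takes an element of $Q$ outside $Q$. The largest subgroup normal in $\F$ is denoted by $\mathcal O_p(\F)$.

\begin{prop}[{\cite[Part I, Corollary 4.7]{AKO}}]\label{closed}
An abelian subgroup which is strongly closed in $\F$ is normal in $\F$.
\end{prop}

We need four standard facts about blocks.

\begin{theorem}\label{blocks}
Let $b$ be an $\F$-block of $kG$ with defect group $P$. Let $N\unlhd G$ and let $c$ be a block of $kN$ covered by $b$.
\begin{enumerate}
\item[(a)] $P$ is a radical class defect group of $G$. If $c$ is $G$-stable, then $P\cap N$ is a defect group of $c$.
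\item[(b)] (First Fong Reduction.) The stabiliser of $c$ in $G$ has an $\F$-block.
\item[(c)] (Second Fong Reduction.) If $c$ is $G$-stable and has trivial defect group, then some central extension of $G/N$ has an $\F$-block.
\item[(d)] (Brauer's Third Main Theorem.) If a maximal $b$-Brauer pair $(P,e)$ has $e$ principal, then $b$ is principal, $P\in\Syl_p(G)$ and $\F\cong\F_P(G)$.
\end{enumerate}
\end{theorem}

For (a) see \cite[Chapter 4 and Theorem 9.26]{Na}. For (b), (c) and (d) see Proposition 6.3, Theorem 6.6 and Theorem 5.9 of \cite[Part IV]{AKO}.

Next come the facts about simple groups. Among the exceptional groups of Lie type we count ${}^3D_4(q)$ and the Suzuki, Ree and Tits groups.

\begin{theorem}\label{simple}
Let $p\geq7$ and let $K$ be a non-abelian simple group.
\begin{enumerate}
\item[(a)] The Sylow $p$-subgroups of $\Out(K)$ are cyclic, unless $K$ is linear or unitary in characteristic different from $p$.
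\item[(b)] If $K$ is exceptional of Lie type in characteristic different from $p$, then a Sylow $p$-subgroup of $K$ has an abelian normal subgroup whose quotient embeds in the Weyl group of the ambient algebraic group.
\item[(c)] If $K$ is of Lie type over $\mathbb F_q$ with $q$ a power of $p$, then $|K|_p=q^n$, where $n$ is the number of positive roots of the untwisted root system. Moreover (Borel--Tits), $C_K(D)\leq D$ for every non-trivial radical $p$-subgroup $D$ of $K$.
\item[(d)] If $K$ is sporadic and $p^5$ divides $|K|$, then $p=7$ and $K=M$. We have $|M|_7=7^6$, and no non-trivial $7'$-element of $M$ has a centraliser of order divisible by $7^6$.
\item[(e)] The groups $G_2(p)$ and $M$ have trivial outer automorphism group and trivial Schur multiplier.
\end{enumerate}
\end{theorem}

For groups of Lie type, (a) is read off from \cite[Theorem 2.5.12]{GLS}: outside the stated exception, the groups of outer diagonal and of graph automorphisms have order prime to $p$, and the group of field automorphisms is cyclic. For alternating and sporadic groups $\Out(K)$ is a $2$-group. Part (b) is in \cite[Theorem 4.10.2]{GLS}, and (c) is in \cite[Theorems 2.2.9 and 2.6.5, Corollary 3.1.5]{GLS}. For (d) and (e) see \cite{Atlas}.

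Finally, we take the following from Parker and Semeraro.

\begin{prop}[{\cite[Corollary 1.2 and Section 3.2]{PS}}]\label{ps}
Let $S\in\Syl_p(G_2(p))$.
\begin{enumerate}
\item[(a)] If $p\in\{3,5\}$, then every fusion system $\F$ on $S$ with $\mathcal O_p(\F)=1$ is realisable.
\item[(b)] If $p\geq7$, then $S$ has order $p^6$, class $5$ and exponent $p$, and it has an extraspecial subgroup of index $p$.
\end{enumerate}
\end{prop}

\section{The Reduction Theorem}

Class defect groups behave well under central extensions, whatever the order of the kernel.

\begin{lemma}\label{central}
Let $Z$ be a central subgroup of a group $X$, and let $x\in X$ be a $p'$-element. Then every Sylow $p$-subgroup of $C_X(x)$ maps onto a Sylow $p$-subgroup of $C_{X/Z}(xZ)$.
\end{lemma}

\begin{proof}
Let $C$ be the preimage of $C_{X/Z}(xZ)$ in $X$. The map $g\mapsto[g,x]$ is a homomorphism $C\to Z$ with kernel $C_X(x)$. If $m$ is the order of $x$, then $[g,x]^m=[g,x^m]=1$ for $g\in C$. Hence $|C:C_X(x)|$ is prime to $p$, and a Sylow $p$-subgroup of $C_X(x)$ is one of $C$.
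\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Choose a group $G$ with an $\F$-block $b$ so that $|G:Z(G)|$ is as small as possible. Identify $P$ with a defect group of $b$ and put $Z=Z(G)$.

Let $N\unlhd G$ and let $c$ be a block of $kN$ covered by $b$. The stabiliser of $c$ contains $Z$, so by minimality and Theorem \ref{blocks}(b) it is $G$. Thus $P\cap N$ is a defect group of $c$. It is strongly closed in $\F$, since the morphisms of $\F$ are conjugations by elements of $G$. By Proposition \ref{closed}, it is therefore trivial or non-abelian.

Taking $N=Z$, we find that the abelian group $Z$ has a block with trivial defect group, so it is a $p'$-group. If $N>Z$, then $P\cap N\neq1$. Indeed, otherwise Theorem \ref{blocks}(c) gives a group with an $\F$-block whose centre has index at most $|G:N|<|G:Z|$. So for $N>Z$ the group $P\cap N$ is non-abelian, and being normal in $P$ it contains $Z(P)$.

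Write bars for images in $G/Z$. Every non-trivial normal subgroup of $\overline G$ contains $\overline{Z(P)}\neq1$, so $\overline G$ has a unique minimal normal subgroup $K$. From now on let $N$ be its preimage in $G$, and put $T=P\cap N$. As $\overline T\cong T$ is non-abelian, $K=K_1\times\dots\times K_t$ for non-abelian simple groups $K_i$. The uniqueness of $K$ gives $C_{\overline G}(K)=1$.

By Theorem \ref{blocks}(a), $T$ is a radical class defect group of $N$. Lemma \ref{central} shows that $\overline T$ is a class defect group of $K$. Since $Z$ is a central $p'$-group, $N_K(\overline T)=\overline{N_N(T)}$ and $O_p(\overline{N_N(T)})=\overline{O_p(N_N(T))}$, so $\overline T$ is also radical in $K$.

It remains to show that $t=1$. The centraliser of an element of $K$ is a direct product of centralisers in the $K_i$. Hence $\overline T=T_1\times\dots\times T_t$, where $T_i=\overline T\cap K_i$. The defect groups of the $G$-stable block $c$ are conjugate in $N$, so $G=N\,N_G(T)$. Therefore $N_G(T)$ permutes the $K_i$, and with them the $T_i$, transitively. So every $T_i$ is non-abelian and has an abelian subgroup of order $p^2$. As $P$ has no abelian subgroup of order $p^4$, we get $t=1$.
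\end{proof}

\section{The Parker--Semeraro Systems}

Throughout this section $S\in\Syl_p(G_2(p))$. We first determine the simple groups which Theorem \ref{reduction} can produce.

\begin{prop}\label{identify}
Let $p\geq7$ and let $K$ be a non-abelian simple group. Suppose that $S\leq\Aut(K)$ and that $T=S\cap K$ is a non-abelian radical class defect group of $K$. Then $K=G_2(p)$, or $p=7$ and $K=M$. In both cases $S\in\Syl_p(K)$ and $C_K(S)$ is a $p$-group.
\end{prop}

The proof requires one property of $S$, together with Theorem \ref{rank}.

\begin{lemma}\label{small}
If $p\geq7$, then $|Z(S)|=p$ and $S$ has no abelian subgroup of order $p^4$.
\end{lemma}

\begin{proof}
By Proposition \ref{ps}(b), $S$ has maximal class, so $Z(S)$ and $Z(S/Z(S))$ have order $p$. Let $Q$ be an extraspecial subgroup of index $p$, so that $Z(Q)=Z(S)$. The abelian subgroups of $Q$ have order at most $p^3$, and those of order $p^3$ contain $Z(Q)$. If $A\leq S$ is abelian of order $p^4$, it follows that $S=AQ$ and that $(A\cap Q)/Z(S)$ has order $p^2$. This group is centralised by $A$ and by $Q$, so it lies in $Z(S/Z(S))$, a contradiction.
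\end{proof}

The next lemma is the main point. Let $V$ be a finite-dimensional vector space over a finite field, with an alternating, hermitian or quadratic form, and let $I(V)$ be its isometry group. The form may be degenerate, so the zero form gives $I(V)=\GL(V)$. For a quadratic form, orthogonality refers to the associated bilinear form.

\begin{lemma}\label{isometry}
Suppose that $p$ is odd and is not the characteristic of the field. Let $x\in I(V)$ and $P\in\Syl_p(C_{I(V)}(x))$. If $P$ is non-abelian, then it has an elementary abelian subgroup of order $p^p$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. Since $p$ is odd and $P$ is not cyclic, $P$ has a normal subgroup $E\cong C_p\times C_p$, see \cite[Theorem 5.4.10]{Go}. Let $H_0,\dots,H_p$ be the subgroups of order $p$ in $E$, numbered so that $H_0=\langle z\rangle\leq Z(P)$. No irreducible $E$-module is faithful, so Maschke's theorem gives
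\[
V=C_V(E)\oplus V_0\oplus\dots\oplus V_p,
\]
where $V_i$ is the sum of the irreducible $E$-submodules with kernel $H_i$. For any two of these summands, some $h\in E$ acts trivially on one and fixes no non-zero vector of the other. The first then lies in $C_V(h)$ and the second in $(h-1)V$, so they are orthogonal. Hence the subgroup of $I(V)$ stabilising every summand is the direct product of their isometry groups. This subgroup contains $x$, because $x$ centralises $E$.

Suppose first that $E\leq Z(P)$. Then $P$ also stabilises every summand $U$, so it is a Sylow $p$-subgroup of $\prod_U C_{I(U)}(x|_U)\leq C_{I(V)}(x)$. One of the factors therefore has a non-abelian Sylow $p$-subgroup. Each $U$ is a proper subspace, as $E$ is faithful on $V$ but not on $U$. The claim follows by induction.

Now suppose that $E\not\leq Z(P)$. Then $P$ permutes $H_1,\dots,H_p$ transitively, and so it permutes $V_1,\dots,V_p$ transitively. These spaces are non-zero, since otherwise $z$ would act trivially on $V$. For $1\leq i\leq p$, let $z_i$ be the isometry which agrees with $z$ on $V_i$ and is the identity on the other summands. The $z_i$ commute with $x$ and generate an elementary abelian group $A$ of order $p^p$. Since $z\in Z(P)$, they are permuted by $P$. Thus $AP$ is a $p$-subgroup of $C_{I(V)}(x)$, and so $A\leq P$.
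\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Let $x\in K$ be a $p'$-element and let $D\in\Syl_p(C_K(x))$ be non-abelian.

Let $K=\mathfrak A_n$, and suppose that $x$ has $n_m$ cycles of length $m$. As $p$ is odd, $D$ is a Sylow $p$-subgroup of $C_{\mathfrak S_n}(x)\cong\prod_m C_m\wr\mathfrak S_{n_m}$. Only lengths prime to $p$ occur, so $D$ is isomorphic to a Sylow $p$-subgroup of $\prod_m\mathfrak S_{n_m}$. Since $D$ is non-abelian, some $n_m$ is at least $p^2$. Then $p$ disjoint $p$-cycles in $\mathfrak S_{n_m}$ generate an elementary abelian group of order $p^p$.

Let $K$ be classical. Then $K=X/Z(X)$, where $X$ is $\SL(V)$, $\SU(V)$, $\Sp(V)$ or $\Omega(V)$. Here $Z(X)$ is cyclic, $X\unlhd I(V)$, and $I(V)/X$ is cyclic or a $2$-group. Lift $x$ to a $p'$-element $y\in X$ and take $P\in\Syl_p(C_{I(V)}(y))$. Then $P\cap X\in\Syl_p(C_X(y))$, and by Lemma \ref{central} its image in $K$ is conjugate to $D$. So $P$ is non-abelian, and Lemma \ref{isometry} gives an elementary abelian subgroup $A\leq P$ of order $p^p$. We have $|A:A\cap X|\leq p$ and $|A\cap Z(X)|\leq p$. Hence the image of $A\cap X$ in $K$ has order at least $p^{p-2}$.
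\end{proof}

\begin{proof}[Proof of Proposition \ref{identify}]
As $p-2\geq4$, Theorem \ref{rank} and Lemma \ref{small} show that $K$ is neither alternating nor classical in characteristic different from $p$. The group $S/T$ embeds in $\Out(K)$, so it is cyclic by Theorem \ref{simple}(a). Since $S$ has exponent $p$, we obtain $|T|\in\{p^5,p^6\}$. By the classification of finite simple groups, three cases remain.

Suppose that $K$ is exceptional of Lie type in characteristic different from $p$. The order of its Weyl group divides $|W(E_8)|=2^{14}\cdot3^5\cdot5^2\cdot7$, so it is not divisible by $p^2$. By Theorem \ref{simple}(b), $T$ has an abelian subgroup of index at most $p$. This contradicts Lemma \ref{small}.

Suppose that $K$ is of Lie type in characteristic $p$. Let $x$ be a $p'$-element with $T\in\Syl_p(C_K(x))$. By Theorem \ref{simple}(c), $x\in C_K(T)\leq T$, so $x=1$ and $T\in\Syl_p(K)$. In the notation of that theorem, $q^n\in\{p^5,p^6\}$. No irreducible root system has exactly $2$ or $5$ positive roots, and $n=1$ would make $T$ abelian. Hence $(n,q)$ is $(3,p^2)$ or $(6,p)$. So $T=S$, and $K$ is one of
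\[
\PSL_3(p^2),\quad \PSU_3(p^2),\quad \PSL_4(p),\quad \PSU_4(p),\quad G_2(p).
\]
The Sylow $p$-subgroups of the first four embed in groups of unitriangular matrices of size at most $4$, so they have class at most $3$. As $S$ has class $5$, we conclude that $K=G_2(p)$. We have already seen that $C_K(S)\leq S$.

Suppose that $K$ is sporadic. Theorem \ref{simple}(d) gives $p=7$ and $K=M$. As $\Out(M)=1$, we have $T=S$. By Theorem \ref{simple}(d) again, $S\in\Syl_7(M)$ and $C_M(S)$ is a $7$-group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seven}]
By Lemma \ref{small}, Theorem \ref{reduction} applies with $P=S$. Let $G$ and $K$ be the groups it provides, and let $b$ be the $\F$-block of $kG$. By Proposition \ref{identify}, $K=G_2(p)$, or $p=7$ and $K=M$. Theorem \ref{simple}(e) now gives $G=Z(G)\times K$, where $Z(G)$ is a $p'$-group.

Write $b=e\otimes b'$ for blocks $e$ of $kZ(G)$ and $b'$ of $kK$. The map $(R,f)\mapsto(R,e\otimes f)$ identifies the $b'$-Brauer pairs with the $b$-Brauer pairs, and respects inclusion and conjugation. So $b'$ is an $\F$-block with defect group $S$. Since $C_K(S)$ is a $p$-group, its only block is the principal one. Hence $\F\cong\F_S(K)$ by Theorem \ref{blocks}(d).
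\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\F$ is exotic, then $p\geq7$ by Proposition \ref{ps}(a). Both systems in the conclusion of Theorem \ref{seven} are realisable, so $\F$ is not block-realisable.
\end{proof}

\begin{rem}
The argument in \cite{Se} uses the statement that an exotic Parker--Semeraro system has no proper non-trivial strongly closed subgroup \cite[Lemma 4.5]{Se}. This appears to need an exception. In the system $\F=\F_7^1(1_1)$ of \cite{PS}, see also \cite[Table 1]{KSST}, the essential subgroups form a single $S$-conjugacy class of groups $W$ of order $7^2$ containing $Z(S)$. The maximal subgroup $W\Phi(S)$ contains all of them and is invariant under $\Aut_\F(S)$, so it is strongly closed by Alperin's fusion theorem. The proof above does not depend on this point, because it allows $S\cap K$ to be a proper subgroup of $S$.
\end{rem}

\end{document}
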